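\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\scalar}[2]{\langle #1, #2 \rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{Random groups and property (T):\\ a short proof of \.Zuk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof that random groups at density $d>1/3$ have property (T), both in the triangular model and in the Gromov density model, with no restriction on the length of relators. In the Gromov model the same proof works for all $d>1/4$, the optimal range, recently established by Oppenheim. We cut each relator into two arcs of slightly different lengths and compare how far they move a vector in a unitary representation. The only tools are a three-term recurrence, a crude moment estimate for a random matrix and basic facts about self-adjoint operators.
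\end{abstract}

\section{Introduction}\label{ch1}

This paper is about Kazhdan's property (T) for groups given by random presentations.

In the {\it density model} of Gromov \cite{Gro93} one fixes $n$ generators, imposes $(2n-1)^{ld}$ random relators of length $l$ and lets $l$ grow. In the {\it triangular model} of \.Zuk \cite{Zuk03} the relators have length $3$ and it is the number of generators that grows. For $d<\frac12$ both models typically produce infinite hyperbolic groups; see \cite{Oll05} for a survey.

{\it Property (T)} is a rigidity property of unitary representations, treated in detail in \cite{BHV08}. \.Zuk discovered that it becomes typical well below density $\frac12$, which makes random presentations a rich source of infinite groups with this property. We will prove the following two theorems.

\begin{theoremalph}\label{th:A}
If $d>\frac13$, then with overwhelming probability a group in the triangular model $\mathcal{M}(m,d)$ has property \emph{(T)}.
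\end{theoremalph}

\begin{theoremalph}\label{th:B}
If $d>\frac14$, and in particular if $d>\frac13$, then with overwhelming probability a group in the Gromov model $\mathcal{G}(n,l,d)$ has property \emph{(T)}. Here $l\to\infty$ through all integers.
\end{theoremalph}

Neither statement is new. For $d>\frac13$ they go back to \.Zuk \cite{Zuk03}, and detailed proofs were given by Kotowski and Kotowski \cite{KK13}, in the Gromov model for $l$ divisible by $3$. They combine the spectral criterion of \.Zuk and Ballmann--\'Swi\k{a}tkowski with Friedman's eigenvalue bounds and the Johansson--Kahn--Vu theorem on matchings in hypergraphs, passing through several auxiliary models. For Theorem \ref{th:A} they also give a proof based on Erd\H{o}s--R\'enyi graphs. Further proofs and refinements appear in \cite{ALS15,DM19}, and Ashcroft \cite{Ash23} removed the divisibility assumption. All these arguments estimate the spectral gap of a link graph.

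The range $d>\frac14$ is due to Oppenheim \cite{Opp26}, and it is optimal by a theorem of Ashcroft \cite{Ash22}. Oppenheim's work is the closest to ours. He obtains a harmonic cocycle from Shalom's theorem \cite{Sha00}, cuts each relator into four pieces and shows that a quadratic form on the graphs recording the corners is nonnegative. He then shows that the form is also negative. For this he groups the pieces by their first letters and proves that the resulting bipartite subgraphs are almost biregular expanders. His method also gives fixed point theorems in Banach spaces, which we do not consider.

Our goal is a simpler proof. We use no spectral criterion, no existence theorem for harmonic cocycles and no results on random graphs from the literature. We never need to know that a graph is connected, almost regular or expanding, and we never change the model or pass to a subgroup. Both theorems, for all lengths, come out of one argument with three elementary lemmas.

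Several of the ideas have a history. Pieces of length about $l/4$, and harmonicity with respect to the original generators, are central in \cite{Opp26}; our Lemma \ref{lm:growth} takes the place of the harmonic cocycle. Comparing mean square displacements at two different lengths is the idea behind the proof of property (T) in Gromov's graph model \cite{Gro03,Sil03}. What we add is the observation that in the density model it is enough to make this comparison for two complementary arcs of a relator.

In Section \ref{ch2} we give the definitions, state a theorem containing both Theorems \ref{th:A} and \ref{th:B} and outline its proof. Section \ref{ch3} contains the three lemmas. In Section \ref{ch4} we put them together.

\section{Preliminary notions}\label{ch2}

\subsection{Models of random groups}

Let $F$ be the free group on $n\geq2$ generators and put $q=2n-1\geq3$. We write $W_t$ for the set of reduced words of length $t$, so that $|W_t|=(q+1)q^{t-1}$ for $t\geq1$. The prefix of length $t$ of a word $w$ is denoted by $w|_t$. A word is {\bf cyclically reduced} if all its cyclic shifts are reduced.

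\begin{definition}
Let $l\geq3$. The random group $\Gamma(n,l,N)$ is the quotient of $F$ by relators $r_1,\dots,r_N$, drawn independently and uniformly from the cyclically reduced words of length $l$.

For $d\in(0,1)$, the {\bf Gromov model} $\mathcal{G}(n,l,d)$ is $\Gamma(n,l,\lfloor(2n-1)^{ld}\rfloor)$, with $n$ fixed and $l\to\infty$. The {\bf triangular model} $\mathcal{M}(m,d)$ is $\Gamma(m,3,\lfloor(2m-1)^{3d}\rfloor)$, with $m\to\infty$. An event holds {\bf with overwhelming probability} if its probability tends to $1$.
\end{definition}

Nothing is lost by excluding $n=1$, where the groups are finite and so have property (T).

\subsection{Property (T) and displacement}

\begin{definition}
Let $\Gamma$ be a quotient of $F$. A unitary representation $\pi$ of $\Gamma$ has {\bf almost invariant vectors} if for each $\varepsilon>0$ some unit vector is moved by less than $\varepsilon$ by every generator. The group has {\bf property (T)} if every such representation has a nonzero invariant vector.
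\end{definition}

We regard representations of $\Gamma$ as representations of $F$. Given a unitary representation $\pi$ of $F$ and a vector $v$, define the squared displacement and its averages over spheres by
\[
\psi(w)=\norm{\pi(w)v-v}^2,\qquad D_t=\frac1{|W_t|}\sum_{w\in W_t}\psi(w).
\]
In particular $D_0=0$.

We will use three standard facts about a bounded self-adjoint operator $A$. The number $\sup_{\norm{u}=1}\scalar{Au}{u}$ is the maximum of its spectrum. An isolated point of the spectrum is an eigenvalue. For every $\lambda$ in the spectrum there are unit vectors $u$ with $\norm{Au-\lambda u}$ arbitrarily small.

\subsection{The main theorem -- statement and outline}

Throughout the paper we set
\[
k=\lfloor l/4\rfloor+1,\qquad M=|W_k|,
\]
and note that $k<l$ and $q^{l/4}<M\leq(q+1)q^{l/4}$.

\begin{theorem}\label{th:main}
Fix $\delta>0$ and let $n,l,N$ vary so that $n+l\to\infty$ and $N\geq M^{1+\delta}$. Then the probability that $\Gamma(n,l,N)$ has property \emph{(T)} tends to $1$.
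\end{theorem}

Here is the idea. A group without property (T) has a representation and a vector for which $D_t$ increases at a definite rate with $t$ (Lemma \ref{lm:growth}). On the other hand, the first $t$ letters of a relator represent the inverse of the last $l-t$ letters, so these two arcs have the same displacement. Take $t$ just above $l/2$. Each arc then consists of two pieces of length at most $k$, and we may view it as an edge joining two words from $W_k$. Since there are many more relators than such words, the average of $\psi$ over the $N$ arcs is close to its average over all words of the same length (Proposition \ref{pr:arcs}). Thus $D_t\approx D_{l-t}$, a contradiction.

\section{Three lemmas}\label{ch3}

\subsection{Growth of displacement}

The first lemma is deterministic. The recurrence in its proof is the classical one for radial functions on a free group \cite{FTP83}.

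\begin{lemma}\label{lm:growth}
Let $\Gamma$ be a quotient of $F$ without property \emph{(T)}. For every $l$ there are a unitary representation $\pi$ of $\Gamma$ and a vector $v$ such that
\[
\tfrac12\leq D_{t+1}-D_t\leq2\qquad\text{for } 0\leq t<l.
\]
\end{lemma}

\begin{proof}
Let $\pi$ have almost invariant vectors but no nonzero invariant vector. Let $A_t$ be the average of $\pi(w)$ over $w\in W_t$ and put $A=A_1$. These operators are self-adjoint, and for every vector $v$ we have
\begin{equation}\label{eq:D}
D_t=2\scalar{(I-A_t)v}{v}.
\end{equation}
Multiplying a uniform word of length $t\geq1$ by a uniform letter gives a uniform word of length $t+1$ with probability $\frac q{q+1}$, and a uniform word of length $t-1$ otherwise. Hence $A_t=P_t(A)$ for the polynomials defined by
\[
P_0=1,\qquad P_1=x,\qquad (q+1)xP_t=qP_{t+1}+P_{t-1}.
\]
By induction $P_t(1)=1$. Differentiating the recurrence, we see that $c_t=P_t'(1)$ satisfies
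\[
c_1-c_0=1,\qquad c_{t+1}-c_t=1+\frac{1+(c_t-c_{t-1})}{q}.
\]
As $q\geq3$, induction gives $1\leq c_{t+1}-c_t<2$ for all $t$. It is therefore enough to make $D_0,\dots,D_l$ arbitrarily close to $c_0,\dots,c_l$.

By \eqref{eq:D} with $t=1$ and the choice of $\pi$, the number $1$ is the maximum of the spectrum of $A$, but is not an eigenvalue. So the spectrum contains points $\lambda<1$ arbitrarily close to $1$. For such $\lambda$ and a unit vector $u$, take $v=u/\sqrt{2(1-\lambda)}$. As $\norm{Au-\lambda u}\to0$, formula \eqref{eq:D} gives
\[
D_t=\frac{\scalar{(I-P_t(A))u}{u}}{1-\lambda}\longrightarrow\frac{1-P_t(\lambda)}{1-\lambda}.
\]
The right hand side tends to $c_t$ as $\lambda\to1$. Choosing first $\lambda$ and then $u$ finishes the proof.
\end{proof}

\subsection{Laplacians of random graphs}

The second lemma says that the Laplacian of a bipartite graph with many independent edges is close to its expectation. Much sharper estimates of this kind are known \cite{SS11,Tro12}. The weak form we need follows directly from the trace method, as in \cite{FK81}.

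\begin{lemma}\label{lm:sampling}
Let $V$ be a set with $M\geq4$ elements and let $p$ be a probability distribution on $V\times V$ whose two marginals give mass at most $2/M$ to each point. Let $\delta>0$ and let $(x_i,y_i)$ be $N\geq M^{1+\delta}$ independent samples from $p$. Then with probability at least $1-C_\delta/M$, where $C_\delta$ depends only on $\delta$, the following holds. For every Hilbert space $\Hh$ and all $f,g:V\to\Hh$,
\begin{multline}\label{eq:sampling}
\Bigl|\frac1N\sum_{i=1}^N\norm{f(x_i)-g(y_i)}^2-\sum_{x,y\in V}p(x,y)\norm{f(x)-g(y)}^2\Bigr|\\
\leq M^{-\delta/4}\cdot\frac1M\sum_{x\in V}\bigl(\norm{f(x)}^2+\norm{g(x)}^2\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Let $e_x$ denote the standard basis vectors of $\mathbb{R}^V$ and put
\[
\xi_i=(e_{x_i},-e_{y_i})\in\mathbb{R}^V\oplus\mathbb{R}^V,\qquad L_i=\xi_i\xi_i^{T},\qquad L=\Exp L_1,\qquad Z=\sum_{i=1}^N(L_i-L).
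\]
For real-valued $f,g$ the left hand side of \eqref{eq:sampling} equals $|\scalar{Z\phi}{\phi}|/N$, where $\phi=(f,g)$. So in this case \eqref{eq:sampling} holds whenever $\norm{Z}\leq M^{-\delta/4}N/M$. The general case then follows by viewing $\Hh$ as a real Hilbert space and summing over the coordinates in an orthonormal basis.

To bound $\norm{Z}$, fix $h=\lceil4/\delta\rceil$ and write
\[
\Exp\norm{Z}^{2h}\leq\Exp\tr Z^{2h}=\sum_{i_1,\dots,i_{2h}}\Exp\tr\bigl[(L_{i_1}-L)\cdots(L_{i_{2h}}-L)\bigr].
\]
A term in which some index occurs exactly once vanishes. So we only need to consider terms with $j\leq h$ distinct indices, and for each $j$ there are at most $N^jh^{2h}$ of them.

Expand such a term into $4^h$ signed products, and replace every occurrence of $L$ by a new independent copy of $L_1$. This does not change the expectation. The trace of each product becomes
\[
\scalar{\zeta_1}{\zeta_2}\scalar{\zeta_2}{\zeta_3}\cdots\scalar{\zeta_{2h}}{\zeta_1},
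\]
where $\zeta_1,\dots,\zeta_{2h}$ is a list, possibly with repetitions, of at least $j$ independent copies of $\xi_1$. Each factor lies in $\{0,1,2\}$. For the product to be nonzero, each copy other than $\zeta_1$ must, at its first appearance in the list, have the same $x$ or the same $y$ as its predecessor. Conditionally on the earlier vectors, this has probability at most $4/M$. The whole term is thus at most $16^h(4/M)^{j-1}$ in absolute value. Since $N\geq M$, we obtain
\[
\Exp\norm{Z}^{2h}\leq16^hh^{2h}\sum_{j=1}^hN^j\Bigl(\frac4M\Bigr)^{j-1}\leq C_\delta M\Bigl(\frac NM\Bigr)^h.
\]
By Markov's inequality,
\[
\Prob\Bigl(\norm{Z}>M^{-\delta/4}\frac NM\Bigr)\leq C_\delta M^{1+\delta h/2}\Bigl(\frac MN\Bigr)^h\leq C_\delta M^{1-\delta h/2}\leq\frac{C_\delta}M.\qedhere
\]
\end{proof}

\subsection{Subwords of a random relator}

The third lemma shows that requiring relators to be cyclically reduced has little effect on their subwords.

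\begin{lemma}\label{lm:subwords}
Let $r$ be a uniformly random cyclically reduced word of length $l$. Let $u$ be the word read in $r$ at $t$ given cyclically consecutive positions, where $1\leq t<l$. Then for all $w\in W_t$
\[
\Bigl|\Prob(u=w)-\frac1{|W_t|}\Bigr|\leq\frac{2q^{t-l}}{|W_t|}.
\]
In particular $\Prob(u=w)\leq2/|W_t|$.
\end{lemma}

\begin{proof}
The law of $r$ is invariant under cyclic shifts, so we may assume that $u=r|_t$. Let $K_j(\sigma,\tau)$ be the number of reduced words of length $j+1$ with first letter $\sigma$ and last letter $\tau$. We have $K_0\in\{0,1\}$ and $K_{j+1}(\sigma,\tau)=q^j-K_j(\sigma,\tau^{-1})$. Hence, for each $j$, any two values of $K_j$ differ by at most $1$.

The number of ways to extend $w$ to a cyclically reduced word of length $l$ is $K_{l-t+1}(\sigma,\tau)$, where $\sigma$ is the last and $\tau$ the first letter of $w$. So this number differs by at most $1$ from its mean over $w\in W_t$. Choosing the missing letters one at a time shows that the mean is at least $(q-1)q^{l-t-1}\geq\frac12q^{l-t}$. Since $|W_t|\,\Prob(u=w)$ is the ratio of the number to its mean, the lemma follows.
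\end{proof}

\section{Proofs of the main theorems}\label{ch4}

\subsection{From random graphs to random relators}

We first show that the prefixes of the relators are a fair sample for computing $D_t$. The estimate holds for all representations at once, so it can be applied to one that depends on the relators.

\begin{proposition}\label{pr:arcs}
Let $r_1,\dots,r_N$ be the relators of $\Gamma(n,l,N)$, where $N\geq M^{1+\delta}$. Let $t=a+b$, with $0\leq a,b\leq k$ and $1\leq t<l$. With probability at least $1-C_\delta/M$, every unitary representation $\pi$ of $F$ and every vector $v$ satisfy
\[
\Bigl|\frac1N\sum_{i=1}^N\psi(r_i|_t)-D_t\Bigr|\leq M^{-\delta/4}(D_a+D_b)+2q^{t-l}D_t.
\]
\end{proposition}

\begin{proof}
Write $r_i=\sigma_1\cdots\sigma_l$, with indices taken modulo $l$. Starting just after the $a$-th letter, read $k$ letters in each direction:
\[
x_i=\sigma_a^{-1}\sigma_{a-1}^{-1}\cdots\sigma_{a-k+1}^{-1},\qquad y_i=\sigma_{a+1}\sigma_{a+2}\cdots\sigma_{a+k}.
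\]
The pairs $(x_i,y_i)\in W_k\times W_k$ are independent and identically distributed. By Lemma \ref{lm:subwords} their marginals are bounded by $2/M$. So Lemma \ref{lm:sampling} applies with $V=W_k$, and we assume from now on that its conclusion holds.

Given $\pi$ and $v$, put $f(x)=\pi(x|_a)v-v$ and $g(y)=\pi(y|_b)v-v$. Since $r_i|_t=(x_i|_a)^{-1}(y_i|_b)$ and $\pi$ is unitary, we have
\[
\psi(r_i|_t)=\norm{f(x_i)-g(y_i)}^2.
\]
A prefix of a uniform reduced word is uniform, so the averages of $\norm{f}^2$ and $\norm{g}^2$ over $W_k$ are $D_a$ and $D_b$. Thus \eqref{eq:sampling} reads
\[
\Bigl|\frac1N\sum_{i=1}^N\psi(r_i|_t)-\sum_{w\in W_t}\mu(w)\psi(w)\Bigr|\leq M^{-\delta/4}(D_a+D_b),
\]
where $\mu$ is the law of $r_1|_t$. By Lemma \ref{lm:subwords} and because $\psi\geq0$, the second sum differs from $D_t$ by at most $2q^{t-l}D_t$.
\end{proof}

\subsection{From random relators to property (T)}

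\begin{proof}[Proof of Theorem \ref{th:main}]
Put $t=\lfloor l/2\rfloor+1$ and $t'=l-t$. Since $l\geq3$, we have
\[
l/4\leq t'<t\leq2k.
\]
In particular each of $t,t'$ is a sum of two integers between $0$ and $k$. Apply Proposition \ref{pr:arcs} to the words $r_i$ with length $t$, and to the words $r_i^{-1}$, which have the same joint law, with length $t'$. With probability at least $1-2C_\delta/M$, which tends to $1$, both conclusions hold.

Suppose that they hold and that $\Gamma=\Gamma(n,l,N)$ does not have property (T). Take $\pi$ and $v$ from Lemma \ref{lm:growth}, so that $D_t-D_{t'}\geq\frac12$ and $D_j\leq2j$ for $j\leq l$. The relation $r_i=1$ says that $r_i|_t$ and $(r_i^{-1})|_{t'}$ are the same element of $\Gamma$. Therefore
\[
\frac1N\sum_{i=1}^N\psi(r_i|_t)=\frac1N\sum_{i=1}^N\psi\bigl((r_i^{-1})|_{t'}\bigr).
\]
The left hand side is within $\varepsilon$ of $D_t$ and the right hand side is within $\varepsilon$ of $D_{t'}$, where
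\[
\varepsilon=2lM^{-\delta/4}+4lq^{-l/4}.
\]
Hence $\frac12\leq2\varepsilon$. But $q^l\to\infty$, $M>q^{l/4}$ and $l\leq\log_3(q^l)$, so $\varepsilon\to0$. This is a contradiction once $n+l$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Here $l=3$, $k=1$, $M=2m$ and $N=\lfloor(2m-1)^{3d}\rfloor$. If $0<\delta<3d-1$, then $N\geq M^{1+\delta}$ for large $m$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Here $q$ is fixed, $M\leq(q+1)q^{l/4}$ and $N=\lfloor q^{ld}\rfloor$. If $0<\delta<4d-1$, then $N\geq M^{1+\delta}$ for large $l$, and Theorem \ref{th:main} applies.
\end{proof}

We end with two remarks. First, some authors choose a uniformly random set of $N$ distinct relators. Such a set can be obtained from $N$ independent relators by discarding repetitions and adding new random words. Property (T) passes to quotients, so the theorems hold for this convention too.

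Second, Theorem \ref{th:main} also applies when any length $l\geq3$ is fixed and $n\to\infty$. In this $l$-gonal model it gives property (T) at all densities $d>(\lfloor l/4\rfloor+1)/l$. This may be compared with the bound $d>\lceil l/3\rceil/l$ proved for $l\geq8$ in \cite{Ash23}. It is not always optimal: for $l=4$, Orlef and Odrzyg\'o\'zd\'z \cite{OO26} show that $d>\frac5{12}$ is enough.

\end{document}
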